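# An exact large model theorem for dynamic pairwise programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attie's large model theorem says that a program built at run time by overlaying two-process programs inherits their nexttime-free ACTL specifications. It assumes supercycle-freedom, a local liveness condition, a global bound on the processes that can block a waiting pair, and a specification-dependent form of fairness. Its read/write version also assumes stable guards.

We replace these hypotheses by one condition: from every reachable configuration, progress of each pair is still possible. We give a single local read/write scheduler under which this condition is necessary and sufficient for inheriting all of nexttime-free ACTL\*. Requests for new processes and links may arrive at any rate and in any pattern, and the scheduler postpones none forever. We also prove that no anonymous or uniformly finite-state scheduler can do this.

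## 1. Previous results and what is new

Pairwise synthesis is due to Attie and Emerson [5]. Attie extended it to dissimilar processes [3] and then to dynamic programs [4]. The theorem of [4] is the strongest result I know for dynamic programs, and I quote its arXiv version. It has three hypotheses.

- **(SC)** No reachable configuration contains a *supercycle*. This is a nonempty set $D$ of processes such that every arc leaving the current state of a member of $D$ is blocked by a member of $D$.
- **(L1)** In each pair-program, if one process runs alone forever, then from some point on it blocks no arc leaving the other's current state.
- **(L2)** While a pair has a pending eventuality, all processes that block it directly or transitively, in any continuation, lie in one finite set.

The conclusion is that any subformula of a pair's nexttime-free ACTL specification that holds in the isolated pair also holds in the large program, over $\Phi$-fair paths. Here $\Phi$ requires infinitely many ordinary moves, and weak fairness for blocking processes and for pairs with pending eventualities. The read/write implementation in [4] also requires **(TSTAB)**: a true guard stays true until its process moves.

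Condition (L2) concerns the whole infinite-state program, and [4] gives no local test for it. Condition (L1) fails even for mutual exclusion without priorities.

Related work does not remove these assumptions.

- Attie et al. [7] give complete criteria for deadlock-freedom of finite component systems. They do not address starvation in growing systems.
- Namjoshi and Trefler [12] transfer universal local μ-calculus properties to fixed networks. They assume unconditionally fair scheduling, so progress is a hypothesis.
- Explicit schedulers [2, 13] generate exactly the weakly or strongly fair runs, and [13] treats process creation. These schedulers are centralized.
- The requirement that whatever remains possible eventually happens is called hyperfairness [6, 11]. Völzer [14] implements a large subclass of it, in a different model, using randomization and partial synchrony.

This paper proves the following.

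1. **An exact theorem (Theorem 1).** One necessary and sufficient condition, *viability*, replaces (SC), (L1), (L2) and (TSTAB). The only fairness assumption is that no controller stops running.
2. **A stronger conclusion.** All nexttime-free ACTL\* properties are inherited, including those that hold in a pair only under weak fairness. The scheduler retains every finite run of the program and every infinite run in which all pairs make progress.
3. **Weaker local hypotheses (Theorem 3).** Conditions (SC) and (L1) alone imply viability for the usual notions of progress. A strict weakening of (L1) also suffices.
4. **A lower bound (Theorem 4).** Removing (L2) requires identifiers and memory that is not uniformly bounded.

The construction uses bakery tickets [10], asynchronous unison [8], and arbitrary integer choices as in [2]. The main new device is to start the unison clock of process $v$ at $2v$. A starving pair can then keep its entire connected component finite, even while unrelated components try to merge with it.

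## 2. Model and main theorem

### 2.1 Programs

We use the program model of [4]. Processes are named by positive integers. Each has a finite graph of *local states* and *arcs*, with an arc leaving every state.

A *pair-program* for $e=\{u,v\}$ is a finite transition system $M_e=(S_e,R_e)$, restricted to its reachable states. A state consists of local states of $u$ and $v$ and a value $x_e$ of the variables belonging to the pair. Each transition is labelled by an arc of one endpoint. It moves that endpoint along the arc, may change $x_e$, and preserves the other endpoint's local state.

A *configuration* is a finite graph of *active* pairs, each with a pair-program and a state. These states agree on common processes. A process is *alive* if it belongs to an active pair. There are three kinds of step.

- A *move* of an alive process $v$ selects an arc $a$ leaving its local state. It takes an $a$-transition simultaneously in every active pair containing $v$. A neighbour $u$ *blocks* $a$ if the pair $\{u,v\}$ has no such transition from its current state.
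- A *create step* adds a pair, in a state consistent with those endpoints that are already alive.
- An *idle step* changes nothing.

A *dynamic program* $P$ specifies the initial configurations and the permitted create steps. The creation rule is arbitrary. A *run* is an infinite sequence of steps from an initial configuration.

### 2.2 Goals and viability

Each pair-program has finitely many *goals* $\Gamma\subseteq S_e\cup R_e$, which say what counts as progress. A *path* of $M_e$ is an infinite sequence of transitions and idle steps. It *meets* $\Gamma$ at a position if the state or the transition at that position belongs to $\Gamma$. It is *complete* if it meets every goal infinitely often.

Here are three useful choices of goal.

- All transitions, together with the states without successors. Complete paths are then the ordinary maximal paths, up to idle steps.
- All transitions, together with the states without a pending eventuality. This is the progress notion of [4].
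- All transitions of $v$, together with the states where $v$ has none. This is weak fairness for $v$ within the pair.

Each of these is a *progress goal*, meaning that it contains all transitions of at least one endpoint.

From the activation of $e$ onwards, a run projects step by step to a path of $M_e$. Steps other than moves of its endpoints become idle. A run is *complete* if all its projections are complete.

A goal is *attainable* from a configuration if some finite, possibly empty, sequence of moves from that configuration meets it.

**Definition.** $P$ is *viable* if, in every reachable configuration, every goal of every active pair is attainable.

### 2.3 Executions

A scheduler gives each process a *controller*. Controllers run asynchronously, and an ordinary controller step reads or writes at most one shared register.

The environment may *offer* a pair $\{u,v\}$ at any time. This starts the two controllers if necessary, appends $u$ to a list $L_v$, and appends $v$ to $L_u$. Initially active pairs count as offered. The lists are append-only, so one read of a list's length determines a snapshot. The environment may also take empty steps.

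Either endpoint may call $\mathsf{create}(u,v)$ for an offered, inactive pair. As in the semantics of [4], creation is atomic. The environment either performs a permitted create step for that pair or declines.

An infinite execution is *fair* if every started controller takes infinitely many steps. A *history* is a finite execution. Each execution of our scheduler determines a run of $P$, in which bookkeeping steps are idle.

### 2.4 Logic

We use nexttime-free ACTL\* [9] over a pair $e$:

$$
\varphi ::= X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf A\psi,
\qquad
\psi ::= \varphi\mid T\mid\psi\wedge\psi\mid\psi\vee\psi\mid\psi\,\mathsf U\,\psi\mid\psi\,\mathsf W\,\psi .
$$

Here $X\subseteq S_e$, which covers propositions and their negations. The atom $T\subseteq R_e$ says that the current step takes a transition in $T$. The operator $\mathsf W$ is weak until, and $\mathsf F,\mathsf G$ are defined as usual.

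In $M_e$, the quantifier $\mathsf A$ ranges over complete paths from the current state. For the first goal listed above, and formulas without transition atoms, this is the ordinary semantics by invariance under stuttering. At a history, $\mathsf A$ ranges over its fair extensions, evaluated from the end of that history.

### 2.5 Results

**Theorem 1 (exact large model theorem).** There is a scheduler $\mathcal S$, the same for all programs, whose controllers communicate only with their offered partners and for which the following are equivalent for every dynamic program $P$.

1. $P$ is viable.
2. The runs of fair executions of $\mathcal S$ are exactly the complete runs of $P$, up to insertion of idle steps.
3. For every history $\eta$, every pair $e$ that is active in state $x$ at the end of $\eta$, and every state formula $\varphi$,
$$M_e,x\models\varphi\quad\Longrightarrow\quad\eta\models\varphi .$$

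When these conditions hold, in every fair execution each offered pair becomes active or is the subject of infinitely many create calls.

Thus an offered pair can remain inactive only if the environment keeps declining it. We derive Theorem 1 from a statement with no hypothesis on $P$.

**Theorem 2.** For every dynamic program, $\mathcal S$ has these properties.

- **(a)** In every fair execution, each goal of each active pair is met infinitely often or is unattainable from some time on.
- **(b)** In every fair execution whose run is complete, each offered pair becomes active or is the subject of infinitely many create calls.
- **(c)** Up to idle steps, every complete run is the run of a fair execution. Every finite prefix of any run is realized by a history at whose end all offered pairs are active.

## 3. The scheduler

### 3.1 A fixed script

Enumerate all finite matrices over $\mathbb N=\{0,1,\dots\}$ as $B_1,B_2,\dots$. Place them from left to right in the top rows of an infinite array $\sigma(v,n)$, where $v,n\ge1$. Leave a gap of $l\cdot\operatorname{width}(B_l)$ columns before $B_l$. Fill all remaining entries with $*$.

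The array is computable, and the columns containing numbers have density zero. We need only the following property.

> **(U)** For every finite matrix $B$ over $\mathbb N$ there is $h\ge0$ such that $\sigma(v,h+n)=B(v,n)$ throughout the domain of $B$.

Order the enabled moves of each process by a fixed rule that depends only on its active pairs and their states. *Instruction $k$* means: make the $k$-th enabled move, or make no move if $k=0$ or there are fewer than $k$.

### 3.2 Variables

Besides the program's own variables, controller $v$ has:

- a shared *ticket* $c_v$, initially $0$;
- a shared *level* $g_v$, initially $2v$, except that all initially alive processes start at twice the largest initially alive name;
- a shared flag $\mathit{ack}_{v,u}$ for each partner $u$, initially true exactly for initially active pairs;
- a shared flag $\mathit{due}_v(e,\Gamma)$ for each goal of each active pair containing $v$, initially false;
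- a private turn counter $n_v$, initially $0$;
- private *budgets* $b_v,f_v\in\mathbb N$, with arbitrary initial values.

### 3.3 Code

Controller $v$ repeats the following *turn*. The lines are not atomic.

1. Read $L_v$ into $N$, and increment $n_v$.
2. **Wait.** For each $u\in N$, read $c_u$ repeatedly until $(c_v,v)<(c_u,u)$ lexicographically. Let $c^*$ be the largest of the final values read.
3. **Renew.** If all flags $\mathit{due}_v$ are false, then set $\mathit{due}_v(e,\Gamma)$ for every goal of every active pair containing $v$, and increase $b_v$ by any positive integer.
4. **Climb.** Read $g_u$ into $\gamma_u$ for each $u\in N$. If $g_v<b_v$ and $g_v\le\gamma_u$ for all $u\in N$, then increment $g_v$ and increase $f_v$ by any positive integer. This climb is optional if $g_v=\gamma_u$ for all $u\in N$.
5. **Admit.** For each $u\in N$, set $\mathit{ack}_{v,u}$ if $g_v\le\gamma_u+1$. Then call $\mathsf{create}(u,v)$ if $\{u,v\}$ is inactive and both its $\mathit{ack}$ flags are set.
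6. **Move.** If $v$ is alive, do the following.
   - Read the states of its active pairs.
   - If $n_v\le f_v$ or $\sigma(v,n_v)=*$, choose any enabled move or none. Otherwise choose according to instruction $\sigma(v,n_v)$.
   - For each goal of these pairs that contains the state read or the transition chosen, clear its $\mathit{due}$ flag at both endpoints.
   - Write the new values $x_e$. Finally write the local state of $v$, even if it is unchanged. This last write is the *commit*.
7. Write $c_v:=c^*+1$.

In the associated run, a chosen move takes effect at its commit, and a create step takes effect at its call. All other steps are idle.

The free choices are needed only to retain all complete runs. For a deterministic scheduler, start the budgets at $0$, always increase them by $1$, omit optional climbs, and take the first enabled move when free to choose. Its executions are executions of $\mathcal S$, so the progress, admission and inheritance guarantees apply to it.

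## 4. Proof of Theorem 2

### 4.1 Turns

A controller is *inside* from the completion of line 2 until it executes line 7.

**Lemma 1.**

- **(a)** If both $\mathit{ack}$ flags of $\{u,v\}$ are set, then $u$ and $v$ are not both inside.
- **(b)** The steps associated with an execution are legal steps of $P$.
- **(c)** In a fair execution, every started controller completes infinitely many turns.
- **(d)** In a fair execution, the commits of the endpoints of an active pair eventually alternate.

*Proof.* Line 7 strictly increases $c_v$, and no other line changes it. Therefore:

$$
\text{if $v$ is inside and $u$ is in its current set $N$, then }(c_v,v)<(c_u,u). \tag{1}
$$

Once $\mathit{ack}_{v,u}$ is set, $u$ belongs to $N$ whenever $v$ is inside. Applying (1) to both endpoints proves (a).

For (b), note that both flags are set for every active pair and at every create call. By (a), while $v$ is inside, no active neighbour is inside, and no other controller creates a pair containing $v$. Line 6 therefore reads the true states of all active pairs containing $v$, and nobody else changes them before the commit. The chosen move is legal. Create steps are legal by definition.

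For (c), a controller that completes only finitely many turns is stuck in line 2, with a constant ticket. Among such controllers choose $v$ with $(c_v,v)$ least, and let $u$ be the partner it waits for forever. If $u$ is also stuck, its final pair $(c_u,u)$ is larger. Otherwise $c_u\to\infty$. In either case the wait ends, a contradiction.

For (d), consider a turn of $v$ that begins after $\{u,v\}$ is active. From its successful test against $u$ until its line 7, we have $(c_v,v)<(c_u,u)$. By (1), $u$ is not inside during this interval, so $c_u$ is unchanged. Line 7 therefore makes $c_v>c_u$. By (1), $v$ cannot be inside again until $u$ has entered, committed and increased $c_u$. The same holds with $u$ and $v$ exchanged. ∎

### 4.2 Levels bound the size of components

Levels never decrease, so $g_v\ge2v$ always. Write $\lambda_v\in\mathbb N\cup\{\infty\}$ for the limit of $g_v$.

**Lemma 2.**

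- **(a)** Every active pair $\{u,v\}$ satisfies $|g_u-g_v|\le1$.
- **(b)** At every time, all processes in the component of $v$ in the active graph have names less than $g_v$.
- **(c)** Let $\lambda\in\mathbb N$, and suppose $\lambda_u\ge\lambda$ for every $u$ that ever enters $L_v$. Then eventually every value $\gamma_u$ read by $v$ is at least $\lambda$.

*Proof.* (a) When $\mathit{ack}_{v,u}$ is set, we have $g_v\le\gamma_u+1\le g_u+1$. The bound $g_v\le g_u+1$ also holds for flags that are set initially. Every later climb of $v$ starts with $g_v\le\gamma_u\le g_u$, so it preserves this bound. Both flags of an active pair are set.

(b) Let $m$ be the largest name in the component. Names are distinct positive integers, so the component has at most $m$ vertices. Thus $m$ is at distance at most $m-1$ from $v$. By (a),
$$2m\le g_m\le g_v+m-1,$$
which gives $m<g_v$.

(c) Partners with $2u\ge\lambda$ always satisfy the bound. There are only finitely many other partners, and each eventually satisfies it. ∎

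**Lemma 3.** Consider a fair execution.

- **(a)** If its run is complete, every started controller renews infinitely often.
- **(b)** If a goal $\Gamma$ of an active pair $e$ is met only finitely often, then the component of $e$ is eventually a fixed finite graph. Its members climb only finitely often.

*Proof.* We first show that a goal is met infinitely often if and only if the operation clearing its flags is performed infinitely often. Each clearing is caused by a meeting of the goal. Conversely, every transition of the pair is examined in the turn that takes it. By Lemma 1, every state of the pair is examined in the turn of the next endpoint to commit.

(a) A renewal sets finitely many flags, and no more are set before the next renewal. Each is eventually cleared, so another renewal follows. The first turn is a renewal.

(b) Let $i\in e$. Every renewal of $i$ after the activation of $e$ sets $\mathit{due}_i(e,\Gamma)$, and the next renewal requires this flag to be cleared. Hence $i$ renews only finitely often. So $b_i$ is bounded, and by line 4 so is $g_i$.

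By Lemma 2(b), the component stays within a fixed finite set of names. It only gains vertices and edges, so it stabilizes. By Lemma 2(a), all its levels are bounded. ∎

### 4.3 Proof of Theorem 2(a)

Suppose that a goal $\Gamma$ of $e$ is met only finitely often but is attainable at arbitrarily late times.

Let $C$ be the final component given by Lemma 3(b). For $v\in C$, the budget $f_v$ is eventually constant, while $n_v\to\infty$. Choose a time $t_0$ after which:

- the component is $C$, and $\Gamma$ is never met;
- the commits of adjacent members of $C$ alternate;
- every commit of a member $v$ belongs to a turn with $n_v>f_v$.

Let $Y$ be the finite set of configurations on $C$ with its installed pair-programs. After $t_0$, the moves of members of $C$ and the attainability of $\Gamma$ depend only on the restriction of the configuration to $C$. No other step changes that restriction.

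**Step 1: rearrange the commits into rounds.** List the members as $v_1,\dots,v_k$ in order of their first commits after $t_0$. Let *round $r$* consist of the $r$-th commits after $t_0$ of $v_1,\dots,v_k$, in that order.

By alternation, the order by rounds agrees with the actual order on any two commits of equal or adjacent processes. Distinct nonadjacent processes belong to disjoint sets of active pairs, so their moves commute and do not affect each other's lists of enabled moves.

We may therefore perform the commits round by round. Each commit finds its pairs in the same states as in the actual execution, and each pair takes the same sequence of transitions. In particular, the rearranged sequence never meets $\Gamma$.

Let $y_r\in Y$ be the configuration after $r$ rounds, for $r\ge0$. We claim:

$$\Gamma\text{ is attainable from every }y_r. \tag{2}$$

Choose an actual time $t\ge t_0$, later than all commits of the first $r$ rounds, at which $\Gamma$ is attainable. Starting from $y_r$, perform the remaining commits in $C$ made before $t$, in their actual order. This again preserves the order of commits of equal or adjacent processes. It therefore leads to the actual configuration on $C$ at time $t$, which proves (2).

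**Step 2: construct one word that works from every configuration.** A *letter* is a map $z:C\to\mathbb N$. It acts on $Y$ by having $v_1,\dots,v_k$ follow instructions $z(v_1),\dots,z(v_k)$ in order. This action is deterministic and always defined. Any single enabled move is the action of some letter.

Enumerate $Y=\{y^1,\dots,y^p\}$, and let $w_0$ be the empty word. Given $w_{j-1}$, apply it to $y^j$. If $\Gamma$ is attainable from the resulting configuration, obtain $w_j$ by appending a word that meets $\Gamma$ from there. Otherwise put $w_j=w_{j-1}$.

Write $w_p=z_1\cdots z_\ell$. From any configuration in $Y$, this word either meets $\Gamma$ or has a prefix leading to a configuration from which $\Gamma$ is unattainable.

**Step 3: find the word in the script.** For $v\in C$, let $o_v\ge0$ be such that its $r$-th commit after $t_0$ belongs to turn $o_v+r$. Take a finite matrix $B$ with
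$$B(v,o_v+j)=z_j(v)\qquad(v\in C,\ 1\le j\le\ell)$$
and all other entries zero. Let $h$ be given by (U).

In round $h+j$, process $v$ follows instruction
$$\sigma(v,o_v+h+j)=z_j(v).$$
Thus rounds $h+1,\dots,h+\ell$ apply $w_p$ to $y_h$. By Step 2, either they meet $\Gamma$, or $\Gamma$ is unattainable from some $y_r$. Both alternatives contradict Step 1. ∎

### 4.4 Proof of Theorem 2(b)

By Lemma 3(a), $b_v\to\infty$ for every started controller. Fix an offered pair, and let $H$ be its component in the graph of all pairs ever offered. This graph may be infinite and may have infinite degrees. We show that both $\mathit{ack}$ flags of the pair are eventually set.

Suppose first that every level in $H$ tends to infinity. Each endpoint $v$ then climbs in a turn whose set $N$ contains the other endpoint $u$. After that climb $g_v\le\gamma_u+1$, so $v$ sets its flag.

Otherwise, let $\lambda$ be the least finite limit in $H$, and let $\lambda_v=\lambda$. By Lemma 2(c), every sufficiently late turn of $v$ has $g_v=\lambda<b_v$ and $\gamma_u\ge\lambda$ for all $u\in N$. If some partner had a larger limit, a further climb would eventually be compulsory, which is impossible. So all partners of $v$ have limit $\lambda$.

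By connectedness, every level in $H$ has limit $\lambda$. The endpoints of our pair eventually have equal, constant levels, and both set their flags.

Once both flags are set, every later turn of either endpoint calls $\mathsf{create}$ as long as the pair is inactive. Lemma 1(c) completes the proof. ∎

### 4.5 Proof of Theorem 2(c)

Let $\rho$ be a run. Provisionally treat all budgets as infinite, and make every optional climb. The proofs of Lemmas 1, 2 and 3(a) remain valid, since they do not use the budgets.

Execute whole turns without interleaving, always selecting the started controller with least $(c_v,v)$. Such a turn never waits. If this is continued with a fixed finite set of controllers, each is selected again and again.

Proceed in stages. Stage $k$ performs the $k$-th step of $\rho$ and gives every started controller at least one turn. No other moves are chosen.

- For an idle step, the environment takes an empty step.
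- For a move of $v$, controller $v$ chooses that move in its next turn.
- For a create step, the environment offers the pair and answers the first call by performing that step.

In the last case a call does occur. Otherwise the stage would last forever with finitely many controllers. A controller of least level always climbs in its turn, so all levels would tend to infinity. Both flags would then be set, forcing a call.

At the end of each stage, all offered pairs are active. For a finite prefix of $\rho$, sufficiently large finite initial budgets permit the same history. This proves the second assertion of (c).

Now suppose $\rho$ is complete. The constructed execution is fair, and its run is $\rho$ with idle steps inserted. By Lemma 3(a), every controller renews infinitely often. Every controller also climbs infinitely often. Otherwise, choose one with least finite limit; by Lemma 2(c), it would climb beyond that limit.

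We can now assign finite budgets. Initially and at each renewal, choose $b_v$ larger than any previous value and larger than the level of $v$ at its next renewal. Initially and at each climb, choose $f_v$ larger than any previous value and larger than the turn number of its next climb. The tests $g_v<b_v$ and $n_v\le f_v$ then always succeed. The constructed execution is therefore an execution of $\mathcal S$. ∎

## 5. Proof of Theorem 1

**(1) implies (2).** By Lemma 1(b), every configuration of an execution is reachable in $P$. Viability therefore excludes the second alternative of Theorem 2(a), so the run of every fair execution is complete. Theorem 2(c) gives the reverse inclusion. Theorem 2(b) gives the assertion about offered pairs.

**(2) implies (3).** This is the standard preservation argument for universal logics [9]. We prove two statements by simultaneous induction on formulas.

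- A state formula true at the current state of $e$ in $M_e$ is true at the history.
- A path formula true of the projection onto $e$ of a fair execution, from time $t$ on, is true of that execution at time $t$.

Atoms have the same values on both sides. The cases $\wedge,\vee,\mathsf U,\mathsf W$ follow because these operators are monotone and projection matches positions one for one. A state formula used as a path formula is covered by the first statement.

Finally, suppose $M_e,x\models\mathsf A\psi$. By (2), any fair extension of the history projects to a complete path from $x$. That path satisfies $\psi$, so the extension does too, by induction.

**(3) implies (1).** Suppose a goal $\Gamma$ of an active pair $e$ is unattainable from a reachable configuration $s$. By Theorem 2(c), some history $\eta$ ends in $s$ with all offered pairs active. Extend it fairly, making no further offers.

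The extension contains no create steps, so it never meets $\Gamma$. Thus $\eta$ falsifies
$$\mathsf{AGF}\bigl((\Gamma\cap S_e)\vee(\Gamma\cap R_e)\bigr).$$
This formula holds at every state of $M_e$, by the definition of a complete path. Hence (3) fails. ∎

The last argument applies to any implementation that retains every reachable configuration of $P$ and lets the environment stop creating pairs there. No such implementation can work under a weaker hypothesis than viability.

## 6. Local criteria and comparison with Attie's theorem

For a pair $\{u,v\}$, consider the infinite paths of its pair-program that consist only of transitions of $u$. Call the ordered pair $(v,u)$:

- *strong* if, on every such path, each arc leaving the state of $v$ is eventually always unblocked;
- *weak* if, on every such path, each of these arcs is unblocked infinitely often.

Strong implies weak, and (L1) says that all ordered pairs are strong.

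Both properties can be tested in time polynomial in the size of the pair-program. Strongness fails exactly when a cycle of $u$-transitions contains a state where an arc of $v$ is blocked. Weakness fails exactly when one arc is blocked throughout such a cycle.

We use the following relaxation of (L1).

> **(W)** In every reachable configuration, all ordered active pairs are weak. Moreover, for each process $v$, each component of the active graph with $v$ deleted contains at most one neighbour $u$ for which $(v,u)$ is not strong.

When the active graphs are forests, the second requirement is automatic.

**Theorem 3.** Suppose all goals are progress goals.

- **(a)** Conditions (SC) and (W) imply viability. In particular, (SC) and (L1) imply all the conclusions of Theorem 1, without (L2) or (TSTAB).
- **(b)** Under (SC) and (L1), the script is unnecessary. Change line 6 so that a controller chooses an arbitrary enabled move whenever it has one. Then every fair execution has a complete run, and the inheritance and admission conclusions of Theorem 1 hold.

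*Proof.* (a) Fix a reachable configuration $s$. The configurations reachable from it by moves form a finite directed graph. Let $K$ be a strongly connected component of this graph with no outgoing edge. Let $D$ be the set of alive processes that have no move anywhere in $K$. It suffices to prove $D=\emptyset$, since every process can then move after finitely many moves from $s$.

Suppose $D\ne\emptyset$, and fix $y\in K$. By (SC), some $v\in D$ has an arc $a$, leaving its current state, that no member of $D$ blocks at $y$. Members of $D$ never move in $K$, so this holds throughout $K$.

By strong connectivity, there is a sequence of moves from $y$ in which every alive process outside $D$ moves infinitely often. It is empty if there are no such processes.

Let $Z$ be a component of the active graph with $v$ deleted, and keep only the moves of members of $Z$. This subsequence is executable from $y$, because the only possible neighbour of $Z$ outside $Z$ is $v$, which never moves.

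For every neighbour $u\in Z\setminus D$ of $v$, the subsequence induces an infinite sequence of $u$-transitions in the pair $\{u,v\}$. By (W), all but at most one of these neighbours eventually stop blocking $a$ permanently. The remaining neighbour, if any, leaves $a$ unblocked infinitely often. So after some finite prefix, no member of $Z$ blocks $a$.

Different components affect disjoint sets of pairs. Execute their finite prefixes one after another. This leads to a configuration in $K$ where $v$ can move along $a$, contradicting $v\in D$.

(b) Lemmas 1–3 and Theorem 2(b) do not use the script. Suppose a goal is met only finitely often. By Lemma 3(b), the component of its pair stabilizes to a finite graph $C$.

Let $D$ consist of the members of $C$ that move only finitely often. It is nonempty because the goal is a progress goal. After the last move of $D$, and after $C$ has stabilized, (SC) gives a process $v\in D$ with an arc that no member of $D$ ever blocks again.

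Each of the finitely many other neighbours of $v$ moves infinitely often. By (L1), each eventually stops blocking that arc. Then $v$ moves in a later turn, a contradiction.

All runs of fair executions are therefore complete. Inheritance follows as in Section 5, and admission follows from Theorem 2(b). ∎

Any test for (SC), including the test on small subsystems in [4], can be combined with Theorem 3. Under (L1), no additional argument about the growth of the network is needed.

**The earlier conclusion is included.** In [4], a pair state is *pending* if it satisfies $\neg h\wedge\mathsf{AF}h$ for a subformula $h$ of the specification. Take the goal consisting of all transitions and all non-pending states.

Every specification subformula that is true in the ordinary semantics is also true over complete paths for this goal. This follows by induction. Weak-until formulas are preserved because, after deleting idle steps, every path is a prefix of a maximal path. For $\mathsf A[g\,\mathsf U\,h]$, the only additional way to fail is to idle forever before reaching $h$. The final state would then be pending, so the path would not be complete.

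Attie's Progress Lemma states that, under his hypotheses, on every $\Phi$-fair path from a pending state of a pair one of its endpoints moves. His fair runs are therefore complete, and by Theorem 2(c) they are among the runs covered here.

**The improvement is strict.** Give each process the states *trying* and *critical*. It may enter the critical state when no neighbour is critical, and it may always leave. All processes start in the trying state, and pairs may be created in any state except the one where both are critical.

This program is viable for progress goals on every graph: let the critical neighbours of a process leave, and then let it move. It satisfies (SC), and it satisfies (W) on forests. It violates both (L1) and (TSTAB).

Each isolated pair satisfies $\mathsf{AG}\,\mathsf{AF}(\mathit{critical}_u\vee\mathit{critical}_v)$. On the path $1-2-3-4$, let only $1$ and $4$ move, each infinitely often. This run is $\Phi$-fair, because $2$ and $3$ are disabled infinitely often, and it violates the formula for $\{2,3\}$.

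Under $\mathcal S$, take as goals the transitions of each endpoint. Then every alive process is critical infinitely often, however the network grows.

## 7. Identifiers and unbounded memory are necessary

Define a program $P^*$ as follows. Each process alternates between local states $0$ and $1$. A pair has a *left* endpoint, a *right* endpoint, and a counter $x\in\{0,1,2\}$.

- The right endpoint is never blocked. Its moves set $x:=\min(x+1,2)$.
- The left endpoint can move only when $x=2$. Its moves set $x:=0$.

The initial configuration is empty. A pair is created with $x=0$, and new processes start in state $0$. Creation is permitted whenever the active graph, directed from left to right, remains a disjoint union of directed paths.

Condition (SC) holds because a rightmost member of any set of alive processes is blocked by no member of that set. Condition (L1) holds because the left endpoint cannot run alone forever, while the right endpoint running alone makes $x=2$ permanently. Each isolated pair satisfies
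$$\mathsf{AG}\bigl(\mathsf{AF}\,0_{\rm right}\wedge\mathsf{AF}\,1_{\rm right}\bigr). \tag{3}$$

First observe that (L2) cannot simply be deleted from Attie's theorem. Create $(1,2)$. Then, for $k=2,3,\dots$, let $k$ move once and create $(k,k+1)$. There are infinitely many moves, and every process is eventually blocked forever. This run is $\Phi$-fair and violates (3). Some additional control is therefore necessary.

For the lower bound we allow more powerful controllers than before. Each offered pair has a store with fixed initial contents. In one atomic step, a controller reads its own state and, for each of its offered pairs:

- its role in that pair;
- the store;
- the pair state, if the pair is active;
- the state of the partner's controller.

It then updates its own state and these stores, and performs at most one move or create call. Memory may be unbounded and choices may be nondeterministic. A step is always available, although it may do nothing.

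Call such a scheduler *finitely labelled* if it uses only finitely many combinations of controller code and initial state, and has no other access to names. This includes anonymous schedulers.

**Theorem 4.** Every finitely labelled scheduler has a fair execution on $P^*$ in which every create call is granted and one of the following happens:

- some offered pair is never created;
- all offered pairs are created, but every process moves only finitely often, so (3) fails.

The same holds for any scheduler with a uniform finite bound on the number of controller states and store values, even if its code depends on the process name.

*Proof.* Infinitely many processes have the same code and initial state. In the uniformly bounded case this is true of the code for a process with one left and one right partner, because there are only finitely many such controllers. That is the only situation we use.

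Index these processes by $\mathbb Z$, and regard a process that is not yet alive as being in state $0$.

First imagine that all pairs $(k,k+1)$ have been offered. In phase $t=1,2,\dots$, every controller $k\equiv t\pmod2$ takes one step. These controllers are nonadjacent, so their steps are independent. Grant all create calls. By induction, the controllers acting in a phase have identical views, and we let them make identical choices. The system thus remains invariant under $k\mapsto k+2$.

To obtain a genuine execution, order the steps $(k,t)$ by increasing $|k|+2t$, breaking ties arbitrarily. Each value occurs finitely often. Just before the first step of $k$, offer whichever of its two pairs have not yet been offered.

If $|k-k'|\le1$ and $t<t'$, then $|k|+2t<|k'|+2t'$. So the order of steps of equal or adjacent controllers is preserved, and every step has the same view as before. The execution is fair. All its create steps are permitted, since each active graph is a finite subgraph of the directed line.

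Suppose every pair is eventually created. By periodicity, all pairs are active after some common phase $T$. Fix $T'>T$, and let $a$ and $b$ be the numbers of moves of each even and each odd process in phases $T+1,\dots,T'$.

A left move requires $x=2$ and resets $x$, while a right move increases $x$ by at most one. Applying this to the two kinds of pair gives
$$2a\le b+2,\qquad 2b\le a+2 .$$
Hence $a+b\le4$, independently of $T'$. Every process moves only finitely often. ∎

In contrast, Theorems 1 and 3 apply to $P^*$ with the goal consisting of all transitions. The scheduler $\mathcal S$ serves every offer and preserves (3).

## 8. Cost and scope

The scheduler adds five counters per process and two flags per pair and per goal. Apart from waiting, a turn uses a number of register operations linear in the number of incident offered pairs and their goals. It never constructs a product of pair-programs.

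If optional climbs are omitted and all names are at most $m$, no level exceeds $2m$. A controller then needs at most $2m$ renewals to cover all its climbs.

No polynomial bound on the time to meet a goal is claimed, and progress that relies on the script can be extremely slow. Exponential delay is unavoidable even under (SC) and (L1). On a path of $n$ processes in $P^*$ with zero counters, the leftmost process cannot move until the rightmost has moved $2^{n-1}$ times.

Like (SC), viability is a property of reachable configurations and must itself be established, for example by Theorem 3. In the general case, the scheduler dictates a process's choice on a set of turns of density zero. The version in Theorem 3(b) never dictates which enabled move is taken.
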